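\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\dce}{d_{\mathrm{CE}}}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the formality theorem for $\g$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao, Sti\'enon and Xu proved that, on a manifold $M$ with a Lie algebra action, the Hochschild--Kostant--Rosenberg map twisted by the square root of the Todd cocycle extends to an $L_\infty$ quasi-isomorphism and is multiplicative up to homotopy. We deduce this directly from Kontsevich's formality theorem for $\RR^N$, without the two further theorems on which the known proof rests. The theorem on compatibility with cup products is not needed, because products on $M$ are brackets on $M\times\RR$. The Kontsevich--Shoikhet formula is not needed, because the wheel integrals can be evaluated by reflections and a linear change of variables.
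\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional Lie algebra over $\Bbbk=\RR$ or $\mathbb{C}$, acting on a smooth manifold $M$. Functions and tensors are $\Bbbk$-valued. Let $X_a$ be the vector fields by which a basis of $\g$ acts, let $\xi^a$ be the dual basis, and put $Q=\xi^aX_a$. (Repeated tensor indices are summed.) The Chevalley--Eilenberg complexes of polyvector fields and of polydifferential operators,
\[
T(M)=\big(\Lambda\g^\vee\otimes\Tp(M),\ \dce\big),\qquad
D(M)=\big(\Lambda\g^\vee\otimes\Dp(M),\ \dce+d_H\big),
\]
are differential graded Lie algebras (dglas), and carry the products $\wedge$ and $\cup$. Here $d_H$ is the Hochschild differential and $\dce=d_\g+[Q,\cdot\,]$, where $d_\g$ is the differential of $\Lambda\g^\vee$. The map $\hkr\colon T(M)\to D(M)$ is $\Lambda\g^\vee$-linear and sends $Y_1\wedge\dots\wedge Y_m$ to $\frac1{m!}\sum_\sigma\operatorname{sgn}(\sigma)\,Y_{\sigma(1)}\otimes\dots\otimes Y_{\sigma(m)}$.

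An affine connection $\nabla$ has an Atiyah cocycle and a Todd cocycle,
\[
R=\xi^a\otimes\mathcal{L}_{X_a}\nabla\in\g^\vee\otimes\Omega^1(M,\operatorname{End}TM),
\qquad
\td=\det\frac{R}{1-e^{-R}}\in\bigoplus_k\Lambda^k\g^\vee\otimes\Omega^k(M),
\]
and $\td^{1/2}$ acts on $T(M)$ by contraction.

\begin{theorem}[Liao--Sti\'enon--Xu \cite{LSX1}]\label{main}
Let $\nabla$ be a torsion-free connection on a $\g$-manifold $M$, and put $I=\hkr\circ\td^{1/2}$.
\begin{enumerate}
\item[(a)] There is an $L_\infty$ quasi-isomorphism $\Phi\colon T(M)\to D(M)$ with $\Phi_1=I$.
\item[(b)] $I$ is an isomorphism of associative algebras up to homotopy: it is a homotopy equivalence, and $a\otimes b\mapsto I(a\wedge b)-Ia\cup Ib$ is null-homotopic.
\end{enumerate}
In particular, $I$ induces an isomorphism of Gerstenhaber algebras on cohomology.
\end{theorem}

\subsection*{Previous work}
For $\g=0$ this is Kontsevich's formality theorem \cite{K}. An $L_\infty$ quasi-isomorphism $T(M)\to D(M)$ was first indicated by Dolgushev \cite[concluding remarks]{D}. In \cite{LSX1}, Theorem~\ref{main} is deduced from a formality theorem for Lie pairs, proved in \cite{LSX2}. Besides Kontsevich's theorem for $\RR^N$, that proof has three main ingredients.
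\begin{enumerate}
\item[(1)] The compatibility of Kontsevich's morphism with cup products. This is a second Stokes argument on compactified configuration spaces, sketched in \cite[\S8]{K} and carried out by Manchon--Torossian \cite{MT} and Mochizuki \cite{Mo}.
\item[(2)] The Kontsevich--Shoikhet formula \cite{S} for the linear term of the twisted morphism, which depends on the values of the wheel integrals. Willwacher \cite{W1} and Torossian obtained these values from the quantization of coisotropic submanifolds and a vanishing theorem of Shoikhet. Van den Bergh \cite{V} devoted a paper to a more elementary evaluation, by a system of recursions derived from Stokes' theorem.
\item[(3)] The Fedosov dg Lie algebroid of a Lie pair, its Todd class, and the contractions that compare it with the pair.
\end{enumerate}
Calaque and Van den Bergh \cite{CV} proved the holomorphic and algebraic analogues, also using cup-product compatibility and the wheel integrals. The recent extension to dg manifolds \cite{LSX3} again goes through Fedosov dg Lie algebroids.

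\subsection*{What is new}
We prove all of Theorem~\ref{main} without quoting any of (1)--(3).
\begin{enumerate}
\item[(1$'$)] Ingredient (1) is removed. Part (b) for $M$ follows from part (a) for $M\times\RR$ by a short algebraic argument that involves no graphs or integrals (\S\ref{sec:b}).
\item[(2$'$)] The wheel integrals are computed by calculus in less than a page (Lemma~\ref{wheel}), with no compactification, Stokes' theorem or recursion.
\item[(3$'$)] Ordinary jets along the diagonal of $M\times M$ replace (3). The substitution $dx=Q$ gives an explicit left inverse of the jet resolution, and $R$ appears as the quadratic term of the diagonal action in exponential coordinates (\S\ref{sec:a}).
\end{enumerate}
To my knowledge the arguments (1$'$) and (2$'$) are new. A result in the spirit of (1$'$), proved with operads, is \cite[Theorem~10]{W2}. Step (3$'$) streamlines the standard globalization by twisting \cite{K,CFT,D}. The reduction to wheels, and the separate treatment of the factor $e^{\tr R/4}$, are known ideas \cite{K,S,CV,LSX2}. Like the earlier proof, ours uses Kontsevich's theorem for $\RR^N$, but only in the form already needed for $\g=0$. The results we quote are stated in \S\ref{sec:conv}. None of them mentions products or Todd classes.

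\section{Conventions and quoted results}\label{sec:conv}

\subsection*{Signs}
We write $|a|$ for the degree of the coefficient of $a$ plus its polyvector rank, or its number of arguments. The dgla degree is $|a|-1$. In coordinates $y^i$, a polyvector is a function of $y$ and of odd variables $p_i=\partial/\partial y^i$, and contraction with $dy^i$ is the left derivative $\partial/\partial p_i$. This makes $T(M)$ a module over the graded commutative algebra
\[
A=\Lambda\g^\vee\otimes\Omega(M).
\]
The Schouten bracket extends the Lie derivative, and $[a,\cdot\,]$ is a derivation of degree $|a|-1$. For a function $f$, the operator $[f,\cdot\,]$ is contraction with $-df$. For polydifferential operators, let $P\circ_iS$ be the insertion of $S$ into the $i$-th argument of $P$, and put
\[
P\circ S=\sum_i(-1)^{(|P|-i)(|S|-1)}P\circ_iS,\qquad
[P,S]=P\circ S-(-1)^{(|P|-1)(|S|-1)}S\circ P.
\]
The bracket with the multiplication is then the usual Hochschild differential $d_H$, a derivation of $P\cup S=P\otimes S$. Coefficients $\alpha,\beta$ obey the Koszul rule:\footnote{In the formula for the cup product in \cite{LSX1}, $q_1$ must be read as the number of arguments; otherwise the product is not associative.}
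\begin{equation}\label{koszul}
\begin{gathered}
(\alpha a)(\beta b)=(-1)^{|a||\beta|}\alpha\beta\,ab,\qquad
[\alpha a,\beta b]=(-1)^{(|a|-1)|\beta|}\alpha\beta\,[a,b],\\
d_H(\alpha a)=(-1)^{|\alpha|}\alpha\,d_Ha.
\end{gathered}
\end{equation}
Taylor coefficients of $L_\infty$ morphisms are graded symmetric for $|\cdot|$, and the codifferential of a dgla has components $d$ and $(-1)^{|a|}[a,b]$. (In \cite{AMM,MT} both brackets are written as $-[b,a]$ and both codifferentials are the negatives of ours, so the morphisms are the same.)

\subsection*{Kontsevich's theorem for $\RR^N$}
Consider directed graphs $G$ with $n$ aerial vertices, $m$ ground vertices and $E=2n+m-2$ edges $e_1,\dots,e_E$. Vertices are numbered, every edge starts at an aerial vertex, and there are no loops or repeated directed edges. Place the first aerial vertex at $\ii$, the others in the upper half-plane, and the ground vertices at real points $q_1<\dots<q_m$. Orient this configuration space by the complex orientations and $dq_1\cdots dq_m$. For an edge $e$ from a vertex $v$ placed at $z$ to a vertex $v'$ placed at $z'$, set
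\[
\varphi_e=\varphi(z,z')=\arg\frac{z'-z}{z'-\bar z},\qquad
\partial_e=\Big(\frac{\partial}{\partial p_i}\Big)_{v}\Big(\frac{\partial}{\partial y^i}\Big)_{v'},
\]
where the subscripts indicate the tensor factor acted on. With $\mu$ the product of all factors, put
\begin{equation}\label{U}
U_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)=
\sum_G\Big(\int\frac{d\varphi_{e_1}\cdots d\varphi_{e_E}}{(2\pi)^E}\Big)\,
\mu\,\partial_{e_E}\cdots\partial_{e_1}(\gamma_1\otimes\dots\otimes f_m),
\end{equation}
where $m$ is determined by $E=\sum|\gamma_v|$. Each term is independent of the order chosen for the edges.

Kontsevich's theorem (\cite[\S\S6--7]{K}, with signs in \cite{AMM}; see also \cite[Theorem~1]{D}) says that $U$ is an $L_\infty$ morphism from $\Tp$ to $\Dp$ of $\Bbbk[[y^1,\dots,y^N]]$, that $U_1=\hkr$, and that
\begin{enumerate}
\item[(U1)] $U$ is $GL_N$-equivariant;
\item[(U2)] for $n\ge2$, $U_n$ vanishes if all its arguments are vector fields;
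\item[(U3)] for $n\ge2$, $U_n$ vanishes if one argument is a linear vector field.
\end{enumerate}

\subsection*{Three standard facts}
\begin{enumerate}
\item[(F1)] The map $\hkr\colon(\Tp(M),0)\to(\Dp(M),d_H)$ is a quasi-isomorphism \cite[\S4.6]{K}.
\item[(F2)] For any quasi-isomorphism of dglas there is an $L_\infty$ morphism in the opposite direction that induces the inverse map on cohomology \cite[\S4.4]{K}.
\item[(F3)] (Twisting; see \cite{Y}.) Extend $U$ multilinearly to coefficients in $B[[y]]$, where $(B,d_B)$ is a commutative dg algebra concentrated in finitely many nonnegative degrees. Let $V=V^ip_i$, with $V^i\in B^1[[y]]$, satisfy $d_BV+\frac12[V,V]=0$. Then the finite sums
\[
U^V_n(\gamma_1,\dots,\gamma_n)=\sum_{k\ge0}\frac1{k!}\,U_{n+k}(\gamma_1,\dots,\gamma_n,V,\dots,V)
\]
form an $L_\infty$ morphism for the differentials $d_B+[V,\cdot\,]$ and $d_B+[V',\cdot\,]+d_H$, where $V'=\sum_{k\ge1}U_k(V,\dots,V)/k!$. By (U2), $V'=V$.
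\end{enumerate}

\section{Reduction to cohomology}

Over a field, chain maps that agree on cohomology are homotopic, and quasi-isomorphisms are homotopy equivalences. The next two lemmas are routine.

\begin{lemma}\label{indep}
$I$ is a quasi-isomorphism, and $H(I)$ does not depend on $\nabla$.
\end{lemma}

\begin{proof}
Let $\g$ act on tensors by Lie derivatives. Then $T(M)$ is a dg module over $(A,\dce)$. We have $\dce R=0$, since $\mathcal{L}_{[X,Y]}\nabla=\mathcal{L}_X\mathcal{L}_Y\nabla-\mathcal{L}_Y\mathcal{L}_X\nabla$. Replacing $\nabla$ by $\nabla+S$ adds $\dce S$ to $R$. So each $\tr R^k$ is a cocycle whose class is independent of $\nabla$. The same holds for $\td^{1/2}$, which is a polynomial in these traces. It acts invertibly because $\td^{1/2}-1$ is nilpotent. Finally, $\hkr\colon T(M)\to D(M)$ is a quasi-isomorphism by (F1) and the finite filtration by degree in $\Lambda\g^\vee$.
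\end{proof}

\begin{lemma}\label{gauge}
Let $\Psi\colon L\to L'$ be an $L_\infty$ morphism of dglas, and let $f\colon L\to L'$ be a chain map with $H(f)=H(\Psi_1)$. Then there is an $L_\infty$ morphism $\Phi$ with $\Phi_1=f$.
\end{lemma}

\begin{proof}
$L_\infty$ morphisms are the Maurer--Cartan elements of the convolution dgla $\prod_{n\ge1}\operatorname{Hom}(S^n(L[1]),L')$. Its bracket adds the arities $n$, so it is pronilpotent. Let $\partial$ be its differential. Since $f$ and $\Psi_1$ are homotopic, there is an $h$ of degree $0$ and arity $1$ with $(\partial h)_1=\Psi_1-f$. Take the gauge transform $\Phi=e^h\cdot\Psi=\Psi-\partial h+(\text{brackets})$. The brackets have arity at least $2$, so $\Phi_1=f$.
\end{proof}

To prove (a), it therefore suffices to construct an $L_\infty$ morphism that induces $H(I)$, and we may use any connection we like.

\section{The wheel integrals}

For $k\ge2$, with indices modulo $k$ and each $z_j$ ranging over the upper half-plane, put
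\[
w_k=\frac1{(2\pi)^{2k}}\int\bigwedge_{j=1}^k\Big(d\varphi(\ii,z_j)\wedge d\varphi(z_j,z_{j+1})\Big).
\]
The following values agree with those of \cite{V,W1} after reordering the edges. We use the polar coordinates that Merkulov \cite[Appendix~1]{Me} used for a different propagator. The Fourier integral in the last step is familiar from \cite{FFS}.

\begin{lemma}\label{wheel}
We have $w_k=\frac12\sum_{n\in\mathbb{Z}\setminus0}(2\pi\ii n)^{-k}$. Hence $w_k=0$ for odd $k$, and
\begin{equation}\label{gen}
\sum_{k\ge2}\frac{w_k}{k}\,x^k=\frac12\log\frac{x/2}{\sinh(x/2)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The integrand.} Write $\zeta=(z-\ii)/(z+\ii)=e^{-t+\ii\theta}$ with $t>0$ and $\theta\in\RR/2\pi\mathbb{Z}$. The complex orientation is $d\theta\wedge dt$. Substitution gives $\varphi(\ii,z)=\theta$ and
\[
\varphi(z,z')=\theta'+\arg(1-\zeta/\zeta')+\arg(1-\zeta\overline{\zeta'})-2\arg(1-\zeta).
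\]
For $t\in\RR$ put
\[
K(t,\theta)=\frac{\partial}{\partial t}\arg(1-e^{-t+\ii\theta})=\frac{\sin\theta}{2(\cosh t-\cos\theta)}.
\]
This function is even in $t$, odd in $\theta$, and of constant sign for fixed $\theta$. Moreover
\begin{equation}\label{saw}
b(\theta):=\int_\RR K(t,\theta)\,dt=\pi-\theta\qquad(0<\theta<2\pi),
\end{equation}
so $\int_\RR|K(t,\theta)|\,dt\le\pi$. Put $\varphi_j=\varphi(z_j,z_{j+1})$ and $K_j^\pm=K(t_j\pm t_{j+1},\theta_j-\theta_{j+1})$. Then
\[
\frac{\partial\varphi_j}{\partial t_j}=K_j^-+K_j^+-2K(t_j,\theta_j),\qquad
-\frac{\partial\varphi_j}{\partial t_{j+1}}=K_j^--K_j^+.
\]
Thus $(2\pi)^{2k}w_k$ is the integral, over all $\theta$ and over $t\in\RR_{>0}^k$, of
\begin{equation}\label{jac}
\det\Big(\frac{\partial\varphi_j}{\partial t_l}\Big)
=\prod_j\big(K_j^-+K_j^+-2K(t_j,\theta_j)\big)-\prod_j\big(K_j^--K_j^+\big).
\end{equation}

Expand the first product, and consider a monomial whose $j$-th factor is $-2K(t_j,\theta_j)$. It is absolutely integrable: if we integrate over $z_{j+1},z_{j+2},\dots,z_j$ in this order, each step involves a single factor. The variable $\theta_{j+1}$ occurs only in the $(j+1)$-st factor, and $K$ has mean zero in its angle. So the monomial integrates to zero. What remains of \eqref{jac} is
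\[
\prod_j(K_j^-+K_j^+)-\prod_j(K_j^--K_j^+)=2\sum_{\text{odd number of }+}K_1^\pm\cdots K_k^\pm.
\]

\emph{Reflections.} Fix $\theta$, and let $Z(t)=K_1^-\cdots K_{k-1}^-K_k^+$ for $t\in\RR^k$. For $\varepsilon\in\{\pm1\}^k$, the substitution $t_j\mapsto\varepsilon_jt_j$ exchanges $K_j^+$ and $K_j^-$ exactly when $\varepsilon_j\ne\varepsilon_{j+1}$. The set of such $j$ runs twice through the subsets of even size. So the last display equals $\sum_\varepsilon Z(\varepsilon t)$, and its integral over $\RR_{>0}^k$ is $\int_{\RR^k}Z\,dt$. The linear map
\[
t\mapsto(t_1-t_2,\ \dots,\ t_{k-1}-t_k,\ t_k+t_1)
\]
has determinant $2$. Hence $\int_{\RR^k}|Z|\,dt\le\pi^k/2$, and by \eqref{saw}
\[
\int_{\RR^k}Z\,dt=\frac12\prod_jb(\theta_j-\theta_{j+1}).
\]

\emph{The angles.} The Fourier series of $b$ is $\sum_{n\ne0}e^{\ii n\theta}/(\ii n)$. By the convolution theorem, $\int\prod_jb(\theta_j-\theta_{j+1})\,d\theta=(2\pi)^k\sum_{n\ne0}(\ii n)^{-k}$, which gives $w_k$. It follows that $\sum_kw_kx^k/k=-\frac12\sum_{n\ge1}\log\big(1+\frac{x^2}{4\pi^2n^2}\big)$. Euler's product for $\sinh$ gives \eqref{gen}.
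\end{proof}

\begin{lemma}\label{local}
Let $B$ be a graded commutative algebra concentrated in finitely many nonnegative degrees. Let $W=W^ip_i$ with $W^i\in B^1[[y]]$ and $W^i(0)=0$. Let $\Xi$ be the matrix of commuting even operators $\Xi^i_j=\partial_j\partial_lW^i(0)\,\partial/\partial p_l$. Then, after setting $y=0$ in the coefficients on both sides,
\[
\sum_{n\ge0}\frac1{n!}\,U_{n+1}(\gamma,W,\dots,W)=
\hkr\Big(\det\Big(\frac{\Xi/2}{\sinh(\Xi/2)}\Big)^{1/2}\gamma\Big).
\]
\end{lemma}

\begin{proof}
By (U3) we may discard the linear part of $W$, so that $W=O(y^2)$. In \eqref{U}, call $0$ the vertex carrying $\gamma$, and $1,\dots,n$ the vertices carrying $W$. In a graph that contributes at $y=0$, each vertex $v\ge1$ emits one edge and receives at least two. At most one of these comes from $0$, and the vertices $1,\dots,n$ emit only $n$ edges in all. So each $v\ge1$ receives exactly one edge from $0$ and one from $\{1,\dots,n\}$. The latter edges are $v\to\sigma(v)$, for a permutation $\sigma$ without fixed points. Since $E=2n+m$, the remaining edges go from $0$ to the ground vertices, one to each.

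List the edges in pairs $(0\to v,\ v\to\sigma(v))$, followed by the ground edges in their natural order. The integral in \eqref{U} is then the product of $1/m!$ and one factor $w_k$ for each $k$-cycle of $\sigma$. The $v$-th pair of edges turns the copy of $W$ at $v$ into the even operator
\[
-(\partial_lW^i)_v\,(\partial/\partial p_l)_0\,(\partial/\partial y^i)_{\sigma(v)}.
\]
So a $k$-cycle acts on $\gamma$ as $(-1)^k\tr\Xi^k$, and the sign can be dropped because $w_k=0$ for odd $k$. The ground edges and the factor $1/m!$ then apply $\hkr$. By the exponential formula for permutations,
\[
\sum_n\frac1{n!}\sum_\sigma\ \prod_{\text{cycles $c$ of }\sigma}w_{|c|}\tr\Xi^{|c|}
=\exp\sum_{k\ge2}\frac{w_k}{k}\tr\Xi^k.
\]
Now use \eqref{gen}.
\end{proof}

\section{Proof of part (a)}\label{sec:a}

By Lemmas~\ref{indep} and~\ref{gauge}, we may take $\nabla$ to be the Levi-Civita connection of a Riemannian metric. At the centre of normal coordinates the Christoffel symbols vanish, and there
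\begin{equation}\label{lie}
(\mathcal{L}_X\nabla)^i_{lj}=\partial_l\partial_jX^i+X(\Gamma^i_{lj}).
\end{equation}

\subsection*{Step 1: jets}
Write $(x,x')$ for points of $M\times M$. From now on $A$ consists of forms in $x$ and has the differential $d_A=d_\g+d_x$, where $d_x$ is the de Rham differential. Consider polyvector fields in $x'$ that depend smoothly on $x$, modulo those vanishing to infinite order on the diagonal. Tensor with $A$ over the functions of $x$, and call the result $\cT$. Define $\cD$ in the same way from polydifferential operators of finite order. In local coordinates, with $u=x'-x$, the coefficients lie in $A[[u]]$.

These spaces are dglas with differentials $d_A+[Q,\cdot\,]$ and $d_A+[Q,\cdot\,]+d_H$. Here $d_x$ is taken at fixed $x'$, while $Q$, $d_H$ and the brackets act in $x'$. Taking families independent of $x$ gives dgla morphisms $J\colon T(M)\to\cT$ and $J\colon D(M)\to\cD$.

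Let $\kappa\colon A\to\Lambda\g^\vee\otimes C^\infty(M)$ be the substitution $dx^i\mapsto\xi^aX_a^i(x)$. Let $\rho\colon\cD\to D(M)$ restrict the coefficients to $x'=x$ and then apply $\kappa$.

\begin{lemma}\label{jets}
$J\colon D(M)\to\cD$ is a quasi-isomorphism, and $\rho$ is a chain map with $\rho J=\mathrm{id}$.
\end{lemma}

\begin{proof}
Filter by the degree in $\Lambda\g^\vee$ plus the number of arguments. This filtration is finite in each degree, so for the first claim we may keep only the differential $d_x$. We may then also bound the order of the operators, since cohomology commutes with increasing unions. Now filter by weight, defined as form degree plus order of vanishing on the diagonal. The differential $d_x=dx^i(\partial/\partial x^i-\partial/\partial u^i)$ induces $-dx^i\,\partial/\partial u^i$ on the associated graded complex. This is the Koszul differential, which is exact in positive weight. The filtration is complete, so the subcomplex of weight $\ge1$ is acyclic. It is a complement to the image of $J$.

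Clearly $\rho J=\mathrm{id}$. Since $\kappa(d_xf)=Qf=\dce f$ for functions $f$, we have $\kappa d_A=\dce\kappa$. By the Leibniz rule, $\rho d=d\rho$ on the elements $\alpha\,J(P)$ with $\alpha\in A$ and $P\in\Dp(M)$. Locally, any element of $\cD$ is a finite sum of these plus a term with coefficients $O(u^2)$. Both $\rho d$ and $d\rho$ kill that term, because $d$ differentiates coefficients at most once.
\end{proof}

\subsection*{Step 2: twisting}
Choose a local frame of $TM$, and define functions $y^i(x,x')$ near the diagonal by $x'=\exp_x(y)$. Locally, $\cT$ and $\cD$ become the polyvector fields and polydifferential operators in $y$ with coefficients in $A[[y]]$. Their differentials, apart from $d_H$, are the Lie derivative along the square-zero derivation $\delta=d_A+Q$. In the coordinates $(x,y)$ this derivation reads
\[
\delta=d_A|_{y\text{ fixed}}+V,\qquad V=(\delta y^i)\,\partial/\partial y^i.
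\]
The equation $\delta^2=0$ is the Maurer--Cartan equation for $V$. By (F3), $U^V$ is an $L_\infty$ morphism $\cT\to\cD$ over the domain of the frame.

A change of frame replaces $y$ by $C(x)y$, and $\delta(Cy)=C\,\delta y+(d_xC)y$. So it transforms $V$ by $C$ and adds a vector field linear in $y$. By (U1) and (U3), the local morphisms agree on overlaps. The orders of the resulting operators are bounded uniformly on $M$, because $A$ has bounded degree. We obtain an $L_\infty$ morphism $F\colon\cT\to\cD$.

\subsection*{Step 3: the linear term}
Since $U$ is $A$-multilinear, $\rho F_1J(\gamma)$ is the left side of Lemma~\ref{local}, applied to $J\gamma$ and
\[
W^i=\kappa(\delta y^i)=\xi^a\,(X_a,X_a)\,y^i.
\]
Here $(X,X)$ is the diagonal vector field on $M\times M$. By the geodesic equation, in a coordinate frame
\[
y^i=u^i+\tfrac12\Gamma^i_{lj}(x)\,u^lu^j+O(u^3).
\]
Apply $(X,X)$, and then let $x$ be the centre of normal coordinates. There $y=u$, and \eqref{lie} gives
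\begin{align*}
(X,X)\,y^i&=X^i(x+y)-X^i(x)+\tfrac12X(\Gamma^i_{lj})\,y^ly^j+O(y^3)\\
&=\partial_jX^i\,y^j+\tfrac12(\mathcal{L}_X\nabla)^i_{lj}\,y^ly^j+O(y^3).
\end{align*}
So $W(0)=0$, and $\Xi$ is contraction with $R$. Every point is the centre of normal coordinates, so Lemma~\ref{local} yields
\begin{equation}\label{ahat}
\rho F_1J=\hkr\circ\det\Big(\frac{R/2}{\sinh(R/2)}\Big)^{1/2}=I\circ e^{-\tr R/4}.
\end{equation}

\subsection*{Step 4: the factor $e^{\tr R/4}$}
Write the Riemannian density as $e^\lambda|dx|$. Then $\Gamma^i_{li}=\partial_l\lambda$ and $\dv X=\partial_iX^i+X\lambda$, so \eqref{lie} gives $\tr\mathcal{L}_X\nabla=d(\dv X)$. Hence contraction with $\tr R$ is $-[c,\cdot\,]$, where $c=\xi^a\dv X_a\in T(M)$. The element $c$ has dgla degree $0$. It is a cocycle because $\dv[X,Y]=X\dv Y-Y\dv X$. The derivation $[c,\cdot\,]$ is nilpotent, so $e^{\tr R/4}$ is a dgla automorphism of $T(M)$.

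By Lemma~\ref{jets} and (F2), there is an $L_\infty$ morphism $J'\colon\cD\to D(M)$ with $H(J'_1)=H(J)^{-1}=H(\rho)$. By \eqref{ahat}, the composite
\[
T(M)\xrightarrow{\ e^{\tr R/4}\ }T(M)\xrightarrow{\ J\ }\cT\xrightarrow{\ F\ }\cD\xrightarrow{\ J'\ }D(M)
\]
induces $H(I)$. Lemmas~\ref{indep} and~\ref{gauge} now give part (a) for every $\nabla$. \qed

\section{Proof of part (b)}\label{sec:b}

Let $M'=M\times\RR$, with coordinate $s$ on $\RR$. Let $\g$ act on the first factor, and give $M'$ the product of $\nabla$ and the trivial connection. The Todd cocycle of $M'$ is the pullback of that of $M$. We regard $T(M)$ and $D(M)$ as subcomplexes of $T(M')$ and $D(M')$, and write $I$ for the twisted map on both manifolds. By part (a) for $M'$, the map $I$ preserves brackets on $H(T(M'))$.

Define $r\colon T(M')\to T(M)$ by setting $s=0$ and $\partial_s=0$. Define $r\colon D(M')\to D(M)$ by applying an operator to functions independent of $s$ and then setting $s=0$. These are chain maps, and $rI=Ir$. For $a,b\in T(M)$ and $P,S\in D(M)$ we have
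\begin{equation}\label{key}
r[a\wedge\partial_s,\ sb]=a\wedge b,\qquad
r[P\cup\partial_s,\ sS]=P\cup S.
\end{equation}
Indeed, in each bracket the only term that survives at $s=0$ is the one in which the last factor $\partial_s$ differentiates $s$, and its sign is $+$. The signs \eqref{koszul} of the coefficients agree on the two sides, because $|a\wedge\partial_s|-1=|a|$, and likewise for $P$.

Multiplication by $s$ and right multiplication by $\partial_s$ are chain maps that commute with $\td^{1/2}$. The first also commutes with $\hkr$. The second does so up to homotopy:

\begin{lemma}\label{homotopy}
The chain maps $a\mapsto\hkr(a)\cup\partial_s$ and $a\mapsto\hkr(a\wedge\partial_s)$ from $T(M)$ to $D(M')$ are homotopic.
\end{lemma}

\begin{proof}
For a $k$-vector field $a$ on $M$, put $P=\hkr(a)$ and
\[
P_i(f_0,\dots,f_k)=(-1)^{k-i}P(f_0,\dots,\widehat{f_i},\dots,f_k)\,\partial_sf_i\qquad(0\le i\le k).
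\]
Then $P\cup\partial_s=P_k$ and $\hkr(a\wedge\partial_s)=\frac1{k+1}\sum_iP_i$. For a vector field $Y$ we have $d_HY=0$ and $d_H(Y\partial_s)=-Y\otimes\partial_s-\partial_s\otimes Y$. Since $d_H$ is a derivation of $\cup$, this gives $d_H(P\circ_i\partial_s)=(-1)^k(P_i-P_{i-1})$ for $1\le i\le k$. Therefore
\[
h(a)=\frac{(-1)^k}{k+1}\sum_{i=1}^k i\,P\circ_i\partial_s
\quad\text{satisfies}\quad
d_Hh(a)=\hkr(a)\cup\partial_s-\hkr(a\wedge\partial_s).
\]
The map $h$ is $\g$-equivariant. So its extension $h(\alpha a)=(-1)^{|\alpha|}\alpha\,h(a)$ anticommutes with $\dce$ and is the required homotopy.
\end{proof}

Let $a,b\in T(M)$ be cocycles, and write $\equiv$ for equality modulo coboundaries. Using in turn \eqref{key}, part (a) for $M'$, Lemma~\ref{homotopy} applied to $\td^{1/2}a$, and \eqref{key} again, we get
\[
I(a\wedge b)=rI[a\wedge\partial_s,\ sb]
\equiv r[I(a\wedge\partial_s),\ I(sb)]
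\equiv r[Ia\cup\partial_s,\ s\,Ib]
=Ia\cup Ib.
\]
By the K\"unneth formula, the chain map $a\otimes b\mapsto I(a\wedge b)-Ia\cup Ib$ vanishes on the cohomology of $T(M)\otimes_\Bbbk T(M)$. It is therefore null-homotopic. By Lemma~\ref{indep}, $I$ is a homotopy equivalence. This proves part (b) and completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AMM} D.~Arnal, D.~Manchon and M.~Masmoudi, \emph{Choix des signes pour la formalit\'e de M.~Kontsevich}, Pacific J. Math. \textbf{203} (2002), 23--66.

\bibitem{CV} D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. \textbf{224} (2010), 1839--1889.

\bibitem{CFT} A.~S.~Cattaneo, G.~Felder and L.~Tomassini, \emph{From local to global deformation quantization of Poisson manifolds}, Duke Math. J. \textbf{115} (2002), 329--352.

\bibitem{D} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177.

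\bibitem{FFS} B.~Feigin, G.~Felder and B.~Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{LSX1} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Formality theorem for $\g$-manifolds}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 582--589; arXiv:1701.04872.

\bibitem{LSX2} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Formality and Kontsevich--Duflo type theorems for Lie pairs}, Adv. Math. \textbf{352} (2019), 406--482; arXiv:1605.09722.

\bibitem{LSX3} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Duflo--Kontsevich-type isomorphisms for Tamarkin--Tsygan calculi of dg manifolds}, arXiv:2608.07362.

\bibitem{MT} D.~Manchon and C.~Torossian, \emph{Cohomologie tangente et cup-produit pour la quantification de Kontsevich}, Ann. Math. Blaise Pascal \textbf{10} (2003), 75--106.

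\bibitem{Me} S.~A.~Merkulov, \emph{Exotic automorphisms of the Schouten algebra of polyvector fields}, arXiv:0809.2385.

\bibitem{Mo} T.~Mochizuki, \emph{On the morphism of Duflo--Kirillov type}, J. Geom. Phys. \textbf{41} (2002), 73--113.

\bibitem{S} B.~Shoikhet, \emph{On the Duflo formula for $L_\infty$-algebras and $Q$-manifolds}, arXiv:math/9812009.

\bibitem{V} M.~Van den Bergh, \emph{The Kontsevich weight of a wheel with spokes pointing outward}, Algebr. Represent. Theory \textbf{12} (2009), 443--479; arXiv:0710.2411.

\bibitem{W1} T.~Willwacher, \emph{A counterexample to the quantizability of modules}, Lett. Math. Phys. \textbf{81} (2007), 265--280.

\bibitem{W2} T.~Willwacher, \emph{Models for the $n$-Swiss Cheese operads}, arXiv:1506.07021.

\bibitem{Y} A.~Yekutieli, \emph{Continuous and twisted $L_\infty$ morphisms}, J. Pure Appl. Algebra \textbf{207} (2006), 575--606.

\end{thebibliography}

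\end{document}
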